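\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newenvironment{dem}{\noindent{\bf Proof:}\ }{\hfill$\Box$\medskip}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ox}{\otimes}
\newcommand{\inc}{\hookrightarrow}
\newcommand{\eps}{\varepsilon}
\newcommand{\mumax}{\mu_{\max}}
\newcommand{\mumin}{\mu_{\min}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ext}{ext}
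\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sym}{Sym}

\title[Reducible Brill--Noether loci]{Reducible Brill--Noether loci with fewer sections than the rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider a smooth complex projective curve $X$ of genus $g$. The
Brill--Noether locus $B(n,d,k)$ parametrizes the stable bundles on $X$
of rank $n$ and degree $d$ with at least $k$ independent sections, and
$G_0(n,d,k)$ is the associated moduli space of coherent systems. We
answer in the negative the question of whether these spaces are
irreducible when $k\leq n$ and $X$ is general. On every curve of genus
at least $144$, some of them with $k<n$ are reducible. On a general
curve of large genus they can have arbitrarily many components, of
pairwise different dimensions.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
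\section{Introduction}\label{sec:introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Throughout, $X$ is a smooth complex projective curve of genus
$g\geq 2$, with canonical bundle $K$. Inside the moduli space of stable
bundles of rank $n$ and degree $d$ on $X$, the bundles $E$ with
$h^0(E)\geq k$ form the \emph{Brill--Noether locus} $B(n,d,k)$. Its
expected dimension is
 $$
 \beta=\beta(n,d,k)=n^2(g-1)+1-k\big(k-d+n(g-1)\big).
 $$
A \emph{coherent system} of type $(n,d,k)$ is a pair $(E,V)$, where $E$
is a bundle of rank $n$ and degree $d$ and $V\subset H^0(E)$ is a
subspace of dimension $k$. Stability of coherent systems depends on a
real number $\alpha>0$, and gives moduli spaces $G(\alpha;n,d,k)$
\cite{KN,LP}. These change only at finitely many critical values of
$\alpha$. The one for $\alpha$ close to zero, written $G_0(n,d,k)$, is
the one related to $B(n,d,k)$.

When $k>n$, classical Brill--Noether theory does not extend to higher
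rank. Bertram and Feinberg \cite{BF} and Mukai \cite{Mu} found that
bundles of rank $2$ with determinant $K$ can give components of
dimension larger than $\beta$, even on a general curve. Further
examples of this kind are in \cite{Os,BH}.

For $k\leq n$, the known results follow the classical pattern. Sundaram
\cite{Su} treated the case $k=1$, and Teixidor i Bigas \cite{T1}
constructed components of dimension $\beta$ on a general curve.
Bradlow, Garc\'{\i}a-Prada, Mu\~noz and Newstead \cite{BGMN} showed
that $G(\alpha;n,d,k)$ is smooth and irreducible, when non-empty, for
large $\alpha$ (see also \cite{BGMMN1}). By following the flips as
$\alpha$ decreases, they deduced the irreducibility of the
Brill--Noether loci with $k\leq 3$ on a Petri curve. For $d\leq 2n$,
all the non-empty moduli spaces are irreducible \cite{BGMMN2}. This
leaves the problem of whether $G_0(n,d,k)$ and $B(n,d,k)$ are
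irreducible on a general curve for all $k\leq n$. As far as we know, no
counterexample has been given.

In this paper we show that the answer is negative. Our first result is
the following.

\begin{theorem}\label{thm:main}
Let $r\geq 2$, $g\geq r^2$ and $2r\leq k\leq n$ be integers, and let
$d$ be an integer such that
 $$
 d>\frac{n(g-1)}{r-1}\qquad\text{and}\qquad
 \eps:=3g-4-r(2r+1)+2rk-2d\geq 0 .
 $$
Suppose that $X$ is a general curve of genus $g$, or that $X$ is any
curve of genus $g$ and $\gcd(n,d)=1$. Then $G_0(n,d,k)$ and $B(n,d,k)$
are reducible. Each of them has an irreducible component of dimension
$\beta$, and another one of dimension at least $\beta+\eps$.
\end{theorem}

For instance, taking $r=6$ shows that $B(12,85,12)$ is reducible on
every curve of genus $36$. There are examples in all large genera.

\begin{corollary}\label{cor:all-curves}
For each $g\geq 144$ there is a type $(n,d,k)$ with $k<n$ such that
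$G_0(n,d,k)$ and $B(n,d,k)$ are reducible for every curve of genus $g$.
The types can be chosen so that the dimension of both spaces exceeds
$\beta$ by at least $g-O(\sqrt g\,)$.
\end{corollary}

Moreover, the number of components is unbounded.

\begin{theorem}\label{thm:many}
Let $\tau\geq 1$ be an integer, and let $X$ be a general curve of genus
$g>(20\tau^2+2)^2$. Then there is a type $(n,d,k)$ with $k<n$ such that
each of $G_0(n,d,k)$ and $B(n,d,k)$ has at least $\tau+1$ irreducible
components of pairwise different dimensions.
\end{theorem}

The new components consist of coherent systems whose evaluation map
$V\ox\cO\to E$ is not injective. We take its kernel to be a direct sum
of bundles of rank $2$ with determinant $K^{-1}$. By \cite{BF,Mu}, such
kernels depend on more parameters than expected, and this excess can
outweigh the codimension of the condition that a kernel exists at all.
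The components arising in this way are removed entirely by the flips,
so they are not visible for large $\alpha$. We do not need to describe
them explicitly, since it is enough to bound the local dimension at one
point of each.

Section \ref{sec:coherent} collects what we use about coherent systems.
In Section \ref{sec:subsheaf} we prove that a general bundle containing
a given subsheaf is stable, under numerical hypotheses. Sections
\ref{sec:dual-spans} and \ref{sec:rank-two} deal with the image and the
kernel of the evaluation map, respectively. The local dimension is
estimated in Section \ref{sec:dimension}. We prove Theorem
\ref{thm:main} and Corollary \ref{cor:all-curves} in Section
\ref{sec:reducibility}, and Theorem \ref{thm:many} in Section
\ref{sec:number}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Moduli spaces of coherent systems}\label{sec:coherent}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

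We write $\mu$ for the slope of a bundle, and $\mumax$, $\mumin$ for
the largest and smallest slopes in its Harder--Narasimhan filtration.
For coherent sheaves $A$ and $B$, the dimensions of $\Hom(A,B)$ and
$\Ext^1(A,B)$ are denoted by $\hom(A,B)$ and $\ext^1(A,B)$. By
Riemann--Roch, their difference is
 \begin{equation}\label{eqn:chi}
 \chi(A,B)=\rk A\,\deg B-\rk B\,\deg A-\rk A\,\rk B\,(g-1).
 \end{equation}

\begin{definition}
The \emph{$\alpha$-slope} of a coherent system of type $(n,d,k)$ is
$(d+\alpha k)/n$. A coherent system is \emph{$\alpha$-stable} if all
its proper subsystems have smaller $\alpha$-slope. The \emph{corank} of
$(E,V)$ is the rank of the bundle
 $$
 N=\ker(V\ox\cO\to E).
 $$
\end{definition}

The next statement summarizes results from \cite[Sections 2 and 3]{BGMN}.

\begin{proposition}\label{prop:basic}
Let $(E,V)$ be a coherent system of type $(n,d,k)$.
\begin{enumerate}
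\item[(1)] If $E$ is stable, then $(E,V)\in G_0(n,d,k)$. If
$(E,V)\in G_0(n,d,k)$, then $E$ is semistable.
\item[(2)] Every component of $G_0(n,d,k)$ has dimension at least
$\beta$. The Zariski tangent space at $(E,V)$ has dimension $\beta$
plus the dimension of the kernel of the Petri map
 $$
 V\ox H^0(E^*\ox K)\to H^0(E\ox E^*\ox K).
 $$
\end{enumerate}
\end{proposition}

The kernel of the Petri map is $\Hom(E,N\ox K)$. So at a point
$z=(E,V)$ of $G_0=G_0(n,d,k)$ we have
 \begin{equation}\label{eqn:tangent}
 \beta\leq\dim_z G_0\leq \beta+\hom(E,N\ox K).
 \end{equation}
The corank is upper semicontinuous. For $t\geq 0$, we denote by
$Z_t\subset G_0$ the closed subset of coherent systems of corank at
least $2t$.

\begin{remark}\label{rem:forget}
The open subset of $G_0$ on which $E$ is stable maps properly onto
$B(n,d,k)$. The fibre over $E$ is the Grassmannian of $k$-planes in
$H^0(E)$. In particular the map is a homeomorphism over the open subset
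of $B(n,d,k)$ where $h^0(E)=k$. Therefore, if $E$ is stable and
$V=H^0(E)$, the components of $G_0$ through $(E,V)$ correspond
bijectively to those of $B(n,d,k)$ through $E$, and the dimensions
agree.
\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Bundles with a given subsheaf}\label{sec:subsheaf}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

In this section $X$ is arbitrary. Fix $(n,d)$ and a bundle $A$ of rank
$m\leq n$. Let $\cH(A)$ be the stack of injective sheaf maps $A\inc E$,
where $E$ is a bundle of rank $n$ and degree $d$. We put $F=E/A$.

\begin{lemma}\label{lem:H}
If $\cH(A)$ is non-empty, it is smooth and irreducible of dimension
$-\chi(F,E)$. If $A$ varies in a family of bundles parametrized by a
scheme $T$, the stacks $\cH(A)$ form a stack which is smooth over $T$.
\end{lemma}

\begin{dem}
The stack of coherent sheaves $F$ of given rank and degree is smooth
and irreducible of dimension $-\chi(F,F)$ (see \cite{Ho}). The stack of
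all extensions of $F$ by $A$ is a vector bundle stack over it, of
relative dimension $-\chi(F,A)$, and this also holds in families (see
\cite{GHS}). The extensions with locally free middle term form an open
substack, which is $\cH(A)$.
\end{dem}

We want to know when the general member of $\cH(A)$ is stable. If $A$
is itself general, this is the subject of Lange's conjecture, proved in
\cite{RT}. Our bundles $A$ will be special, so we argue directly, using
first order deformations.

\begin{lemma}\label{lem:obstruction}
Suppose that no member of $\cH(A)$ is stable. Then every non-empty open
substack of $\cH(A)$ contains a point $A\inc E$ for which there is a
subbundle $0\neq S\subsetneq E$ with the following properties. Writing
$Q=E/S$ and $S'=S\cap A$,
\begin{enumerate}
\item[(1)] $\mu(S)=\mumax(E)\geq\mumax(Q)$;
\item[(2)] $\ext^1(S,Q)=\ext^1(S',Q)$.
\end{enumerate}
\end{lemma}

\begin{dem}
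Take an irreducible variety $T$ with a smooth map to the open substack.
After shrinking $T$, we may assume that $\sigma=\mumax(E_x)$ does not
depend on $x\in T$. As $E_x$ is not stable, it has a proper subbundle
of slope $\sigma$. There are finitely many possible ranks, so some
component of a relative Quot scheme parametrizing such subbundles
dominates $T$. By generic smoothness, this component has a point
$S\subset E=E_x$ such that $S$ extends along every tangent vector to
$T$ at $x$. Item (1) holds, because a subsheaf of $Q$ of slope larger
than $\sigma$ would have a preimage in $E$ of slope larger than
$\sigma$.

The first order deformations of $E$ to which the map $A\to E$ extends
form the kernel of $\Ext^1(E,E)\to\Ext^1(A,E)$, and all of them come
from tangent vectors to $T$. Those to which $S$ extends form the kernel
of $\Ext^1(E,E)\to\Ext^1(S,Q)$. So the first kernel is contained in the
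second. By Serre duality,
 $$
 \Hom(Q,S\ox K)\subset\Hom(E,A\ox K)
 $$
as subspaces of $\Hom(E,E\ox K)$. In other words, every map
$Q\to S\ox K$ takes values in $S'\ox K$. Hence
$\hom(Q,S\ox K)=\hom(Q,S'\ox K)$, which is (2) by Serre duality.
\end{dem}

\begin{proposition}\label{prop:stable}
The general member of $\cH(A)$ is stable in each of the following
cases:
\begin{enumerate}
\item[(i)] $m<n$, $m<g-1$ and $\mumax(A)<d/n$;
\item[(ii)] $A$ is trivial, and some member of $\cH(A)$ satisfies
$\mumin(E)>2$.
\end{enumerate}
\end{proposition}

\begin{dem}
Stability is an open condition and $\cH(A)$ is irreducible. So it is
enough to get a contradiction from the conclusion of Lemma
\ref{lem:obstruction}. Let $s$, $s'$, $q$ be the ranks of $S$, $S'$,
$Q$. Put $\sigma=\mu(S)$ and $\gamma=g-1+\sigma-\mu(Q)\geq g-1$. By
(\ref{eqn:chi}),
 \begin{equation}\label{eqn:ext-lower}
 \ext^1(S,Q)\geq -\chi(S,Q)=sq\gamma>0 .
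 \end{equation}
In particular $S'\neq 0$.

In case (i), we work in the open substack where $F$ is locally free. It
is non-empty because it contains direct sums. Since
$\sigma\geq d/n>\mumax(A)$, the bundle $S$ is not contained in $A$. As
$S/S'\subset F$, it follows that $s'<s$.

A semistable bundle of slope $\mu$ has no sections if $\mu<0$, and at
most $\mu+1$ sections per unit of rank if $\mu\geq 0$. Tensor products
of semistable bundles are semistable, and all the Harder--Narasimhan
slopes of $S'$ and of $Q$ are at most $\sigma$. Summing over the graded
pieces of the two filtrations, we obtain
 $$
 \hom(S',Q)\leq s'q\,\big(1+\sigma-\mu(S')\big).
 $$
Therefore
 $$
 \ext^1(S',Q)=\hom(S',Q)-s'q\,\big(\mu(Q)-\mu(S')-g+1\big)
 \leq s'q\,(\gamma+1).
 $$
Comparing with (\ref{eqn:ext-lower}) gives $s\gamma\leq s'(\gamma+1)$.
Thus $g-1\leq(s-s')\gamma\leq s'\leq m$, contrary to the hypothesis.

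In case (ii), we work in the open substack where $\mumin(E)>2$. Then
$\mumin(Q)>2$. A semistable bundle $P$ of slope greater than $2$ has
$h^0(P)<\deg P$. For $\mu(P)\leq 2g-2$ this follows from the Clifford
bound $h^0(P)\leq\frac12\deg P+\rk P$ \cite{BGN}, and for
$\mu(P)>2g-2$ it follows from Riemann--Roch. Hence $h^0(Q)<\deg Q$,
that is, $h^1(Q)<q(g-1)$. Being a subsheaf of a trivial bundle, $S'$
embeds in $\cO^{s'}$. So
 $$
 \ext^1(S',Q)=\hom(Q,S'\ox K)\leq s'\,h^1(Q)<sq(g-1),
 $$
which again contradicts (\ref{eqn:ext-lower}).
\end{dem}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Dual spans of line bundles of degree $g-1$}\label{sec:dual-spans}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Now we take $X$ to be general. Let $W^s_e$ be the locus of line bundles
of degree $e$ with at least $s+1$ sections, and let
$\rho=g-(s+1)(g-e+s)$. We use the following results. For the first two,
see also \cite[Chapter V]{ACGH}.

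\begin{theorem}\label{thm:classical}
On a general curve of genus $g$:
\begin{enumerate}
\item[(1)] \cite{GH,Gi,FL} The locus $W^s_e$ is empty if $\rho<0$. If
$0\leq\rho\leq g$, it is non-empty of pure dimension $\rho$, and it is
irreducible if moreover $\rho\geq 1$.
\item[(2)] \cite{Gi} For every line bundle $L$, the map
$H^0(L)\ox H^0(K\ox L^{-1})\to H^0(K)$ is injective.
\item[(3)] \cite{T2} For every line bundle $L$ of degree at most $g+1$,
the map $\Sym^2H^0(L)\to H^0(L^2)$ is injective.
\end{enumerate}
\end{theorem}

Fix $r\geq 2$ with $r^2\leq g$, and set
 $$
 \nu=\frac{g-1}{r-1}\geq r+1 .
 $$
Let $W$ be the set of line bundles $L$ of degree $g-1$ such that
$h^0(L)=r$ and both $L$ and $K\ox L^{-1}$ are globally generated. It is
preserved by the involution $L\mapsto K\ox L^{-1}$. The locus
$W^{r-1}_{g-1}$ has pure dimension $g-r^2$. Its subsets $W^r_{g-1}$ and
$W^{r-1}_{g-2}+X$ are empty or have smaller dimension, because
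$r\geq 2$. So $W$ is a dense open subset of $W^{r-1}_{g-1}$. In
particular $W$ is non-empty, and it is irreducible if $r^2<g$.

For $L\in W$, the \emph{dual span} $D_L$ is defined by the exact
sequence
 \begin{equation}\label{eqn:dual-span}
 0\to L^{-1}\to H^0(L)^*\ox\cO\to D_L\to 0 .
 \end{equation}
It is a bundle of rank $r-1$, degree $g-1$ and slope $\nu$. The next
lemma is of a well-known kind (compare \cite{BP,PR}), and we include
the short proof.

\begin{lemma}\label{lem:dual-span}
For $L\in W$, the bundle $D_L$ is stable and $H^0(D_L)=H^0(L)^*$.
\end{lemma}

\begin{dem}
Let $Q$ be a globally generated bundle of rank $s\geq 1$ with
$H^0(Q^*)=0$. Then $s+1$ general sections generate $Q$, and dualizing
gives an exact sequence $0\to Q^*\to\cO^{s+1}\to\det Q\to 0$. So
$h^0(\det Q)\geq s+1$, and Theorem \ref{thm:classical} (1) yields
$\mu(Q)\geq 1+g/(s+1)$. In particular
 \begin{equation}\label{eqn:slope}
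 \mu(Q)>\nu\qquad\text{if } s\leq r-2 .
 \end{equation}
By (\ref{eqn:dual-span}), $D_L$ is globally generated and
$H^0(D_L^*)=0$. So (\ref{eqn:slope}) applies to all its proper quotient
bundles, and $D_L$ is stable.

Any $r-1$ independent sections of $D_L$ generate a subsheaf of rank
$r-1$. Otherwise they would generate a non-trivial bundle of rank at
most $r-2$. After splitting off its trivial summands, we would get a
subsheaf of $D_L$ satisfying (\ref{eqn:slope}), which contradicts
stability.

Suppose that there is a subspace $U\subset H^0(D_L)$ of dimension
$r+1$. By the previous paragraph, the linear map
$\bigwedge^{r-1}U\to H^0(\det D_L)=H^0(L)$ kills no non-zero
decomposable vector. The decomposable vectors form a closed cone of
dimension $2r-1$, so $h^0(L)\geq 2r-1>r$. This is false. Hence
$h^0(D_L)\leq r$, and the injection $H^0(L)^*\to H^0(D_L)$ is an
isomorphism.
\end{dem}

\begin{lemma}\label{lem:line-bundles}
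Let $t\geq 1$, and assume that $r^2<g$ if $t\geq 2$. Then there are
$L_1,\ldots,L_{2t}\in W$, with $L_{t+i}=K\ox L_i^{-1}$ for
$1\leq i\leq t$, such that
 $$
 \hom(D_{L_a},L_b)=
 \begin{cases}
 r(r-1)/2 & \text{if } a=b,\\
 0 & \text{if } a\neq b .
 \end{cases}
 $$
In particular, the $L_a$ are pairwise non-isomorphic.
\end{lemma}

\begin{dem}
By (\ref{eqn:dual-span}), $\Hom(D_L,L')$ is the kernel of the
multiplication map
 $$
 H^0(L)\ox H^0(L')\to H^0(L\ox L').
 $$
For $L'=L$ this kernel is $\bigwedge^2H^0(L)$, by Theorem
\ref{thm:classical} (3). For $L'=K\ox L^{-1}$ it vanishes, by Theorem
\ref{thm:classical} (2). This settles the case $t=1$.

If $t\geq 2$, then $W\times W$ is irreducible. The pairs $(L,L')$ for
which the multiplication map is injective form an open subset of it,
and we have just seen that this subset is non-empty. It stays open and
dense when we apply the involution of $W$ to either factor. So a
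general $(L_1,\ldots,L_t)\in W^t$ has the required property.
\end{dem}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Rank $2$ subbundles of the trivial bundle}\label{sec:rank-two}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Let $Y$ be the set of subbundles $N\subset\cO^k$ of rank $2$ with
$\det N\cong K^{-1}$. It is a locally closed subset of a Quot scheme of
$\cO^k$. The following estimate is a form of the dimension bound of
Bertram--Feinberg \cite{BF} and Mukai \cite{Mu} (see also \cite{Os}).
We need it at points where $N$ is not stable, so we recall the
argument.

\begin{proposition}\label{prop:Y}
Let $N\in Y$, and suppose that the map $\CC^k\to H^0(N^*)$, induced by
the dual of the inclusion, has rank $\ell$. Then
 $$
 \dim_N Y\geq 3g-4-\frac{\ell(\ell+1)}{2}+k\ell .
 $$
\end{proposition}

\begin{dem}
Let $\cN$ be the stack of pairs $(G,\iota)$, where $G$ is a bundle of
rank $2$ and $\iota\colon\bigwedge^2G\to K$ is an isomorphism. It is
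smooth of dimension $3g-3$. Let $\cP\to\cN$ parametrize, in addition, a
subspace $U\subset H^0(G)$ of dimension $\ell$.

Locally on $\cN$, choose an effective divisor $D$ of large degree and
put $a=2\deg D$. The sum of the residues of $\iota(u\wedge v)$ defines
a symplectic form on the space $H^0(G(D)/G(-D))$, which has dimension
$2a$. The subspaces $H^0(G(D))$ and $H^0(G/G(-D))$ have dimension $a$.
The first is isotropic by the residue theorem, and the second because
its elements have no poles. Their intersection is $H^0(G)$.

Thus $\cP$ is the intersection of two Grassmann bundles, of relative
dimension $\ell(a-\ell)$, inside a bundle of isotropic Grassmannians.
The latter is smooth over $\cN$, of relative dimension
$\ell(2a-\ell)-\ell(\ell-1)/2$. It follows that the dimension of $\cP$
at every point is at least
 $$
 3g-3+2\ell(a-\ell)-\ell(2a-\ell)+\frac{\ell(\ell-1)}2
 =3g-3-\frac{\ell(\ell+1)}2 .
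 $$
Restrict to the open substack where $U$ generates $G$, and add the
choice of a surjection $\CC^k\to U$. This increases the dimension by
$k\ell$. The resulting space maps to $Y$ by taking $G^*\subset\cO^k$,
and the given $N$ is in the image. The fibres have dimension $1$,
corresponding to the choice of $\iota$. The inequality follows.
\end{dem}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Local dimension of the moduli spaces}\label{sec:dimension}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

In this section $r,g,k,n,d$ and $\eps$ satisfy the numerical hypotheses
of Theorem \ref{thm:main}. That is,
 \begin{equation}\label{eqn:hyp}
 r\geq 2,\qquad r^2\leq g,\qquad 2r\leq k\leq n,\qquad d>n\nu,\qquad
 \eps\geq 0 .
 \end{equation}
We call an integer $t\geq 0$ \emph{admissible} if $2rt\leq k$, and
moreover $t\leq 1$ in the case $g=r^2$. The values $t=0$ and $t=1$ are
always admissible.

\begin{lemma}\label{lem:numerical}
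We have $2n<g$. If $t$ is admissible and $c=n-2t(r-1)$, then $c\geq 2$
and
 $$
 (r+1)\,c\leq d-2t(g-1)\leq (g-1)\,c .
 $$
\end{lemma}

\begin{dem}
The condition $\eps\geq 0$ reads
 \begin{equation}\label{eqn:d-upper}
 2d\leq 3g-4-2r^2-r+2rk .
 \end{equation}
Write $g=r^2+u$, so that $\nu-r=1+u/(r-1)$. Using $d>n\nu$, $k\leq n$
and $3(r-1)\leq r^2$, we get
 $$
 2n(\nu-r)<3g-2r^2=r^2+3u\leq r^2(\nu-r).
 $$
Hence $2n<r^2\leq g$.

If $t=0$ then $c=n\geq 4$, and otherwise $c\geq 2t\geq 2$. The first
inequality holds because $d-2t(g-1)>c\nu$. For the second, note that
$-4t(g-1-r^2)\leq 4$ for admissible $t$, and that $k-2rt\leq c$. So
(\ref{eqn:d-upper}) gives
 \begin{align*}
 2\big(d-2t(g-1)\big)&\leq 3g-4-2r^2-r+2r(k-2rt)-4t(g-1-r^2)\\
 &\leq 3g-2r^2-r+2rc .
 \end{align*}
Finally $3g-2r^2-r\leq 4(g-1-r)\leq 2c(g-1-r)$, where the first step
uses $g+2r^2-3r-4\geq 0$.
\end{dem}

\begin{theorem}\label{thm:local}
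Assume {\rm (\ref{eqn:hyp})}, let $t$ be admissible, and let $X$ be
general. Then there is a point $z=(E,V)\in G_0(n,d,k)$ of corank $2t$,
with $E$ stable and $V=H^0(E)$, such that
 $$
 \beta+t\eps\leq\dim_z Z_t\leq\dim_z G_0(n,d,k)\leq\beta+t\,r(r-1).
 $$
For $t=0$, this holds for every curve $X$ of genus $g$.
\end{theorem}

\begin{dem}
We first construct the point, and then prove the two bounds.

\smallskip\noindent\emph{The kernel and the image.}
Take $L_1,\ldots,L_{2t}$ as in Lemma \ref{lem:line-bundles}. If $t=0$
there are none, and no generality of $X$ is used. Put
 $$
 V=\bigoplus_{a=1}^{2t}H^0(L_a)^*\oplus\CC^{k-2rt},\qquad
 N=\bigoplus_{a=1}^{2t}L_a^{-1}\subset V\ox\cO ,
 $$
with the inclusion given by (\ref{eqn:dual-span}). The quotient is
 $$
 A=(V\ox\cO)/N=\bigoplus_{a=1}^{2t}D_{L_a}\oplus\cO^{k-2rt},
 $$
of rank $k-2t$. By Lemma \ref{lem:dual-span}, $H^0(A)=V$ and
$\mumax(A)\leq\nu<d/n$. Note also that $N\ox K\cong\bigoplus_a L_a$.

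\smallskip\noindent\emph{A split bundle containing $A$.}
Let $c=n-2t(r-1)$, so that $c\geq k-2rt$. By Lemma
\ref{lem:numerical}, there are integers $e_1,\ldots,e_c$ between $r+1$
and $g-1$ whose sum is $d-2t(g-1)$. For $b\leq k-2rt$, let $P_b$ be the
line bundle of a general effective divisor of degree $e_b$. For the
remaining $b$, let $P_b$ be a general line bundle of degree $e_b$.
Since $e_b\leq g-1$, we have $h^0(P_b)=1$ in the first case and
$h^0(P_b)=0$ in the second. In both cases $\Hom(P_b,L_a)=0$, because
$e_b>r=h^0(L_a)$ and $P_b$ is general of its kind. The bundle
 $$
 E_0=\bigoplus_{a=1}^{2t}D_{L_a}\oplus\bigoplus_{b=1}^{c}P_b
 $$
has rank $n$ and degree $d$, and contains $A$. Using Lemma
\ref{lem:line-bundles}, we find
 $$
 h^0(E_0)=k,\qquad \mumin(E_0)\geq r+1>2,\qquad
 \hom(E_0,N\ox K)=t\,r(r-1).
 $$

\smallskip\noindent\emph{The point $z$ and the upper bound.}
The general member $A\inc E$ of $\cH(A)$ is stable. For $t=0$ this is
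Proposition \ref{prop:stable} (ii). For $t\geq 1$ it is Proposition
\ref{prop:stable} (i), since $\rk A<n<g-1$ by Lemma
\ref{lem:numerical}. As $\cH(A)$ is irreducible and contains
$A\inc E_0$, semicontinuity gives
 $$
 h^0(E)\leq k,\qquad \hom(E,N\ox K)\leq t\,r(r-1).
 $$
Since $V=H^0(A)$ injects into $H^0(E)$, we have $V=H^0(E)$. The
coherent system $z=(E,V)$ lies in $G_0(n,d,k)$, and the kernel of its
evaluation map is $N$. So $z$ has corank $2t$, and the upper bound
follows from (\ref{eqn:tangent}).

\smallskip\noindent\emph{The lower bound.}
For $t=0$ this is (\ref{eqn:tangent}), so let $t\geq 1$. Identify $V$
with $\CC^k$. Let $T\subset Y^t$ be the open set of
$(N_1,\ldots,N_t)$ such that $\bigoplus N_i\to\cO^k$ is the inclusion
of a subbundle and $\Hom(N_i,N_j)=0$ for $i\neq j$. The bundles
$N_i=L_i^{-1}\oplus L_{t+i}^{-1}$ define a point $x\in T$, because the
$L_a$ are distinct and have the same degree. Proposition \ref{prop:Y}
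applies to each $N_i$ with $\ell=2r$, and gives
 \begin{equation}\label{eqn:dimT}
 \dim_xT\geq t\,\big(3g-4-r(2r+1)+2rk\big)=t\,(\eps+2d).
 \end{equation}

Apply Lemma \ref{lem:H} to the family of bundles $\cO^k/\bigoplus N_i$
over $T$. We obtain a stack which is smooth over $T$, of relative
dimension $-\chi(F,E)$, where $F=E/A$. Let $\cH^\circ$ be its open
substack on which the bundle of rank $n$ is stable and $\CC^k$ injects
into its space of sections. It contains the point $A\inc E$ over $x$.
Taking the image of $\CC^k$ defines a morphism $\cH^\circ\to Z_t$,
which sends this point to $z$.

We claim that the fibres have dimension at most $k^2-1$. A point of
$\cH^\circ$ over a given coherent system is determined by two pieces of
data. The first is a basis of the space of sections, up to the scalar
automorphisms of the bundle. The second is a decomposition
$\bigoplus N_i$ of the kernel of the evaluation map, with
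$\Hom(N_i,N_j)=0$ for $i\neq j$. The projectors of such a decomposition
are central idempotents in the endomorphism algebra of the kernel. This
algebra has finite dimension, so it has only finitely many central
idempotents. This proves the claim, and hence
 \begin{equation}\label{eqn:dimZ}
 \dim_zZ_t\geq\dim_xT-\chi(F,E)-k^2+1 .
 \end{equation}

To compare this with $\beta$, we use the exact sequence
$0\to N\to\cO^k\to E\to F\to 0$, which gives
 $$
 \beta+k^2-1=-\chi(E,E)+\chi(\cO^k,E)=-\chi(F,E)+\chi(N,E).
 $$
The bundle $N$ has rank $2t$ and degree $-2t(g-1)$, so
$\chi(N,E)=2td$ by (\ref{eqn:chi}). Substituting this and
(\ref{eqn:dimT}) into (\ref{eqn:dimZ}), we conclude that
$\dim_zZ_t\geq\beta+t\eps$.
\end{dem}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Reducibility of the Brill--Noether loci}\label{sec:reducibility}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\noindent\textbf{Proof of Theorem \ref{thm:main}:}\/
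Let $\Delta\subset B(n,d,k)$ be the set of stable bundles underlying
some point of $Z_1$. It is closed, by Remark \ref{rem:forget}. We claim
that
 \begin{equation}\label{eqn:Delta}
 \dim Z_1\geq\dim\Delta\geq\beta+\eps .
 \end{equation}
The first inequality is clear. If $X$ is general, the second follows
from Theorem \ref{thm:local} with $t=1$ and Remark \ref{rem:forget}.

Now let $X$ be arbitrary and $\gcd(n,d)=1$. Put $X$ in a family of
smooth curves over an irreducible base which dominates the moduli space
of curves. The relative moduli space of stable bundles is projective
over the base. \'Etale locally on this moduli space, the pairs $(E,V)$
of corank at least $2$ form a closed subset of a Grassmann bundle.
Therefore the sets $\Delta$ are the fibres of a closed subset of the
relative moduli space. The fibre dimension of a projective morphism is
upper semicontinuous on the base, so (\ref{eqn:Delta}) holds for $X$ as
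well.

On any curve, Theorem \ref{thm:local} with $t=0$ gives a point
$z=(E,H^0(E))$ of corank zero with $\dim_zG_0=\beta$. Let $C$ be a
component of $G_0$ through $z$. It has dimension $\beta$ and it is not
contained in $Z_1$, so $\dim(C\cap Z_1)<\beta$. By (\ref{eqn:Delta}),
there is another component of $G_0$, of dimension at least
$\beta+\eps$.

In the same way, $B(n,d,k)$ has a component of dimension $\beta$
through $E$, by Remark \ref{rem:forget}. This component is not
contained in $\Delta$, because $E\notin\Delta$. So (\ref{eqn:Delta})
provides a second component, of dimension at least $\beta+\eps$.
\hfill$\Box$

\medskip

\noindent\textbf{Proof of Corollary \ref{cor:all-curves}:}\/
Take $r=\lfloor\sqrt g\rfloor\geq 12$, $k=2r$ and $n=2r+1$. The degrees
allowed by Theorem \ref{thm:main} are those with $n\nu<d\leq d_1$,
where $d_1=\frac12(3g-4+2r^2-r)$. We have $n\nu=2(g-1)+3\nu$. Since
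$g\leq r^2+2r$, we also have $\nu\leq r+3+2/(r-1)$. Hence
 $$
 d_1-n\nu=\frac{2r^2-r-g}{2}-3\nu\geq\frac{r^2-9r-18}{2}-\frac{6}{r-1}\,.
 $$
For $r\geq 13$ the right hand side is at least $r-1$. The residues $1$,
$r$, $r+1$ and $2r$ are prime to $n$, so any $r-1$ consecutive integers
include one which is prime to $n$. For $r=12$ the right hand side
exceeds $2$, and $n=25$ is prime to at least one of any two consecutive
integers.

In all cases there is an allowed degree $d$ with $\gcd(n,d)=1$ and
$d\leq n\nu+r-1$. Theorem \ref{thm:main} applies to it on every curve
of genus $g$, and
 $$
 \eps=2(d_1-d)\geq r^2-O(r)=g-O(\sqrt g\,).
 $$
\hfill$\Box$

\begin{remark}
The second component of $G_0$ found above contains a subset of $Z_1$ of
dimension at least $\beta$. So it contains no point of corank zero,
since at such a point $G_0$ is smooth of dimension $\beta$. If $(E,V)$
has positive corank, then $V$ generates a subsheaf of rank
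$m\leq k-1$ and non-negative degree. This subsystem violates
$\alpha$-stability as soon as
 $$
 \alpha\geq\frac{d\,(k-1)}{k\,(n-k+1)}\,.
 $$
Thus every point of the component belongs to the flip locus of some
critical value. This is how reducibility for small $\alpha$ is
compatible with the irreducibility for large $\alpha$ proved in
\cite{BGMN}.
\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The number of components}\label{sec:number}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

When $\eps$ is close to $r(r-1)$, the intervals given by Theorem
\ref{thm:local} for different values of $t$ are disjoint. This
separates the components.

\medskip

\noindent\textbf{Proof of Theorem \ref{thm:many}:}\/
Let $r=\lfloor\sqrt{g-1}\rfloor\geq 20\tau^2+2$, and write $g=r^2+u$,
with $1\leq u\leq 2r+1$. Then $\nu=r+1+u/(r-1)\leq r+4$. Choose
 $$
 k=2r\tau,\qquad n=k+1,\qquad d=\lfloor n\nu\rfloor+1 .
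 $$
Since $d\leq(k+1)(r+4)+1$, we have
 \begin{align*}
 \eps&=r(r-1)+3u-4+2rk-2d\\
 &\geq r(r-1)-16r\tau-2r-11\\
 &\geq r(r-1)-20r\tau .
 \end{align*}
As $20\tau^2<r-1$, this gives
 $$
 \eps>\Big(1-\frac1\tau\Big)\,r(r-1)\geq 0 .
 $$
So (\ref{eqn:hyp}) holds, and the integers $t=0,1,\ldots,\tau$ are all
admissible. By Theorem \ref{thm:local} and Remark \ref{rem:forget}, for
each such $t$ both $G_0(n,d,k)$ and $B(n,d,k)$ have a component whose
dimension lies in the interval
 $$
 I_t=[\,\beta+t\eps,\ \beta+t\,r(r-1)\,].
 $$
For $t<\tau$ we have $(t+1)(1-1/\tau)\geq t$, and therefore
$(t+1)\eps>t\,r(r-1)$. Thus the intervals $I_0,\ldots,I_\tau$ are
pairwise disjoint, and the $\tau+1$ components have pairwise different
dimensions. \hfill$\Box$

\begin{remark}
The hypotheses (\ref{eqn:hyp}) imply $n<5k/4$. Indeed, using
$k\geq 2r$ and $r\nu\geq g$ in (\ref{eqn:d-upper}) gives
$n/k<(2r^2+3g)/(4r\nu)\leq 5/4$. Our argument therefore says nothing
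about smaller values of $k/n$. Nor does it determine the least genus,
or the least $k$, for which a reducible example with $k\leq n$ exists
on a general curve.
\end{remark}

\end{document}
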